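# A short proof of the heat kernel formula for the quantum Rabi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes-Bustos and Wakayama expressed the heat kernel of the quantum Rabi model as a series of integrals over simplices. We give a short, elementary proof of their formula. The series is the Dyson expansion in the level splitting, and one translation of the integration variables reduces each term to the semigroup law for Mehler's kernel. The same computation gives uniform convergence on the whole plane and an explicit Gaussian bound.

## 1. The theorem and its history

Let $g,\Delta\in\mathbb R$ and $N=a^\dagger a=\frac12(-\partial_x^2+x^2-1)$. Since $a+a^\dagger=\sqrt2\,x$, the Rabi Hamiltonian on $L^2(\mathbb R)\otimes\mathbb C^2$ is

$$
H=N+\sqrt2\,g\,x\,\sigma_x+\Delta\sigma_z,\qquad
\sigma_x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
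$$

Beyond basic functional analysis, we use only Mehler's formula [9]: for $t>0$, the operator $e^{-tN}$ has the kernel

$$
M_t(x,y)=\frac{1}{\sqrt{\pi(1-e^{-2t})}}\exp\frac{2xy-(x^2+y^2)\cosh t}{2\sinh t}. \tag{1}
$$

For an integer $\lambda\ge0$, let $\Sigma_\lambda=\{0\le\mu_1\le\dots\le\mu_\lambda\le1\}$. This simplex has volume $1/\lambda!$, with $\Sigma_0$ a point of mass one. Put $\mu_0=0$, $\mu_{\lambda+1}=1$ and

$$
A_j=\cosh(t\mu_j),\qquad B_j=\cosh\bigl(t(1-\mu_j)\bigr),\qquad
\chi_\lambda=\frac{1+(-1)^\lambda}{2},\qquad \kappa=\tanh\frac t2 .
$$

Written with hyperbolic functions, the functions $\theta_\lambda$ and $\xi_\lambda$ of [1] are

$$
\theta_\lambda=\frac{2\sqrt2\,g}{\sinh t}\Bigl[(1-\chi_\lambda)(x\cosh t-y)+\sum_{j=0}^{\lambda}(-1)^{\lambda-j}(xB_j-yA_j)\Bigr]-\sqrt2\,g\,(x-y)\coth\frac t2,
$$

$$
\xi_\lambda=-\frac{4g^2}{\sinh t}\Bigl[(B_\lambda-1)\sum_{j=0}^{\lambda}(-1)^{\lambda-j}A_j+\sum_{\substack{0\le\alpha<\beta\le\lambda-1\\ \beta-\alpha\ \mathrm{odd}}}(A_{\alpha+1}-A_\alpha)(B_\beta-B_{\beta+1})\Bigr].
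$$

We collect the scalar exponents that occur in [1] into

$$
E_\lambda=-2g^2\Bigl(\coth\frac t2\Bigr)^{(-1)^\lambda}+\frac{4g^2\chi_\lambda B_\lambda}{\sinh t}+\xi_\lambda .
$$

**Theorem** (the formula is [1, Theorem 4.2]). *Let $K_0=e^{g^2t}M_t(x,y)$. For $t>0$, the operator $e^{-tH}$ has the continuous integral kernel*

$$
K(x,y,t)=K_0\sum_{\lambda=0}^\infty(t\Delta)^\lambda\int_{\Sigma_\lambda}e^{E_\lambda}
\begin{pmatrix}(-1)^\lambda\cosh\theta_\lambda&(-1)^{\lambda+1}\sinh\theta_\lambda\\-\sinh\theta_\lambda&\cosh\theta_\lambda\end{pmatrix}d\mu. \tag{2}
$$

*For every $T>0$, the series converges absolutely and uniformly for $0<t\le T$ and $(x,y)$ in bounded sets. With $K_0$ included in its terms, it converges uniformly on $\mathbb R^2\times(0,T]$. Moreover, in the operator norm on $\mathbb C^2$, we have $\|K(x,y,t)\|\le e^{t|\Delta|}\,\Gamma_t(x,y)$, where*

$$
\Gamma_t(x,y)=\frac{e^{g^2t}}{\sqrt{\pi(1-e^{-2t})}}
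\exp\Bigl(-\frac{(x-y)^2}{2\sinh t}-\frac\kappa2\bigl(|x|-\sqrt2|g|\bigr)^2-\frac\kappa2\bigl(|y|-\sqrt2|g|\bigr)^2\Bigr).
$$

**Previous work.** The proof of Reyes-Bustos and Wakayama takes up most of the hundred-page paper [1]. It evaluates the Trotter–Kato limit by means of multivariate Gaussian integrals, Fourier analysis on $\mathbb Z_2^n$, the combinatorics of even graphs, and estimates for multiple Riemann sums. Reyes-Bustos [2] extended this method to the asymmetric Rabi model, relying on [1] for part of the computation. I know of no other proof of (2).

There are several related results.

- Hirokawa and Hiroshima [4] and Hiroshima and Shirai [5] give Feynman–Kac representations of the semigroup. The introduction of [1] suggests that (2) might be derived from such a representation, but expects a similar volume of computation.
- Nakahama [6] expands spectral zeta values in $\Delta$ and evaluates the resulting traces using a Lie semigroup acting on Fock space.
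- Scheihing-Hitschfeld and Sepúlveda [7] expand coherent-state amplitudes in $\Delta$, starting from Trotter's formula.
- A Gaussian bound with unspecified constants appears in [1, §5], and estimates for $\xi_\lambda$ related to (9) below appear in [3].

**What is new.** The contribution is the proof in Sections 2 and 3, which uses no result from [1–7]. It needs no product formula, Fourier analysis, graph theory or stochastic process, and it evaluates no Gaussian integral. The explicit bound is a by-product, and the heat kernel formula of [2] follows by a one-line change.

The underlying ideas are classical. The perturbation series is that of Dyson and Phillips [10], and expanding in spin flips is standard for spin–boson models [11]. The lemma below is the imaginary-time form of Feynman's forced oscillator formula [8, Problem 3-11]. We prove it in full by applying his shift by the classical path to an ordinary finite-dimensional integral.

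## 2. Products of shifted oscillators

For $c\in\mathbb R$, let $h_c=N+cx$. Completing the square shows that $h_c+c^2/2$ is a translate of $N$. Hence $h_c$ is self-adjoint on the translation-invariant domain $D(N)$, it satisfies $h_c\ge-c^2/2$, and $e^{-\tau h_c}$ has the kernel

$$
e^{c^2\tau/2}M_\tau(x+c,y+c). \tag{3}
$$

For a real step function $f$ on $[0,t]$, define

$$
L(f)=\int_0^t f(s)\,\frac{x\sinh(t-s)+y\sinh s}{\sinh t}\,ds,\qquad
Q(f)=\iint\limits_{0<r<s<t}f(r)f(s)\,\frac{\sinh r\,\sinh(t-s)}{\sinh t}\,dr\,ds .
$$

**Lemma.** *Let $0=s_0<s_1<\dots<s_{n+1}=t$ and $\tau_j=s_{j+1}-s_j$. Suppose that $f=c_j$ on $I_j=(s_j,s_{j+1})$. Then $e^{-\tau_0h_{c_0}}\cdots e^{-\tau_nh_{c_n}}$ has the kernel $M_t(x,y)\,e^{Q(f)-L(f)}$.*

*Proof.* We first record how Mehler's kernel changes under a shift. If $p''=p$ on $[r,s]$ and $\tau=s-r$, then

$$
M_\tau\bigl(u+p(r),\,v+p(s)\bigr)=M_\tau(u,v)\,
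\exp\Bigl(p'(r)\bigl(u+\tfrac12p(r)\bigr)-p'(s)\bigl(v+\tfrac12p(s)\bigr)\Bigr). \tag{4}
$$

Indeed, the exponent $\Phi$ of $M_\tau$ in (1) is a quadratic form, so $\Phi(z+w)=\Phi(z)+\nabla\Phi(w)\cdot(z+\frac12w)$. At $w=(p(r),p(s))$ its gradient is

$$
\Bigl(\frac{p(s)-p(r)\cosh\tau}{\sinh\tau},\ \frac{p(r)-p(s)\cosh\tau}{\sinh\tau}\Bigr)=\bigl(p'(r),\,-p'(s)\bigr).
$$

This proves (4).

Now define the classical path

$$
q(s)=-\frac{\sinh(t-s)}{\sinh t}\int_0^sf(r)\sinh r\,dr-\frac{\sinh s}{\sinh t}\int_s^tf(r)\sinh(t-r)\,dr .
$$

Differentiation shows that $q$ is $C^1$ on $[0,t]$ and that $q''=q+c_j$ on $I_j$. The definition also gives

$$
q(0)=q(t)=0,\qquad xq'(0)-yq'(t)=-L(f),\qquad -\tfrac12\int_0^tfq=Q(f). \tag{5}
$$

Let $k_j$ be the kernel (3) of $e^{-\tau_jh_{c_j}}$, and put $b_j(u)=q'(s_j)\bigl(u+\frac12q(s_j)\bigr)$. Applying (4) on $I_j$ with $p=q+c_j$ gives

$$
k_j\bigl(u+q(s_j),\,v+q(s_{j+1})\bigr)=M_{\tau_j}(u,v)\,
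\exp\Bigl(b_j(u)-b_{j+1}(v)-\tfrac12\int_{I_j}fq\Bigr). \tag{6}
$$

Here the last term arises as $\frac12c_j^2\tau_j-\frac12c_j\int_{I_j}q''=-\frac12c_j\int_{I_j}q$.

The kernels $k_j$ are positive, so by Tonelli's theorem the product of the operators has the kernel

$$
\int_{\mathbb R^n}\prod_{j=0}^nk_j(z_j,z_{j+1})\,dz_1\cdots dz_n,\qquad z_0=x,\quad z_{n+1}=y .
$$

Replace each $z_j$ by $z_j+q(s_j)$, which leaves $x$ and $y$ fixed, and insert (6). The terms $b_j(z_j)$ with $1\le j\le n$ cancel in pairs, leaving

$$
\exp\Bigl(b_0(x)-b_{n+1}(y)-\tfrac12\int_0^tfq\Bigr)\int_{\mathbb R^n}\prod_{j=0}^nM_{\tau_j}(z_j,z_{j+1})\,dz_1\cdots dz_n .
$$

The first factor is $e^{Q(f)-L(f)}$ by (5). The second is $M_t(x,y)$ by the semigroup law. ∎

## 3. Proof of the theorem

### Step 1. Expand in $\Delta$

Let $H_0=H-\Delta\sigma_z$. On the eigenspace $\sigma_x=\pm1$, it acts as $h_{\pm\sqrt2g}$. Thus $H_0$ and $H$ are self-adjoint on $D(N)\otimes\mathbb C^2$, with $H_0\ge-g^2$ and $H\ge-g^2-|\Delta|$.

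Differentiating $s\mapsto e^{-sH_0}e^{-(t-s)H}$ on this domain gives Duhamel's formula, with a strong integral:

$$
e^{-tH}=e^{-tH_0}-\Delta\int_0^te^{-sH_0}\sigma_z\,e^{-(t-s)H}\,ds .
$$

After $n$ applications of this formula, the remainder has norm at most $e^{t(g^2+|\Delta|)}(t|\Delta|)^n/n!$. Writing $s_j=t\mu_j$ and $\tau_j=s_{j+1}-s_j$, we obtain the norm-convergent series

$$
e^{-tH}=\sum_{\lambda=0}^\infty(-t\Delta)^\lambda\int_{\Sigma_\lambda}P_\mu\,d\mu,\qquad
P_\mu=e^{-\tau_0H_0}\sigma_z\,e^{-\tau_1H_0}\cdots\sigma_z\,e^{-\tau_\lambda H_0}. \tag{7}
$$

Discarding a null set of $\mu$, we may assume that all $\tau_j>0$. Set

$$
f=c_j=(-1)^{\lambda-j}\sqrt2\,g\quad\text{on } I_j=(s_j,s_{j+1}).
$$

The matrix $\sigma_z$ exchanges the two eigenspaces of $\sigma_x$. So if $\zeta\in\mathbb C^2$ satisfies $\sigma_x\zeta=\nu\zeta$ with $\nu=\pm1$, then

$$
P_\mu(\phi\otimes\zeta)=\bigl(e^{-\tau_0h_{\nu c_0}}\cdots e^{-\tau_\lambda h_{\nu c_\lambda}}\phi\bigr)\otimes\sigma_z^\lambda\zeta .
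$$

Since $Q(\nu f)=Q(f)$ and $L(\nu f)=\nu L(f)$, the lemma shows that $(-1)^\lambda P_\mu$ has the kernel

$$
M_t(x,y)\,e^{Q(f)}\,(-\sigma_z)^\lambda e^{-L(f)\sigma_x}. \tag{8}
$$

### Step 2. Identify the exponents

The matrix in (2) is $(-\sigma_z)^\lambda e^{-\theta_\lambda\sigma_x}$. To identify (8) with $K_0$ times the integrand of (2), it therefore suffices to check that

$$
L(f)=\theta_\lambda\qquad\text{and}\qquad Q(f)=g^2t+E_\lambda .
$$

Both follow from $\int_{I_j}\sinh s\,ds=A_{j+1}-A_j$ and $\int_{I_j}\sinh(t-s)\,ds=B_j-B_{j+1}$.

*The linear term.* With $w_j=xB_j-yA_j$, we have

$$
L(f)=\frac{\sqrt2\,g}{\sinh t}\sum_{j=0}^\lambda(-1)^{\lambda-j}(w_j-w_{j+1})
=\frac{\sqrt2\,g}{\sinh t}\Bigl[2\sum_{j=0}^\lambda(-1)^{\lambda-j}w_j+2(1-\chi_\lambda)w_0-(w_0+w_{\lambda+1})\Bigr].
$$

Here $w_0=x\cosh t-y$ and $w_0+w_{\lambda+1}=(x-y)(1+\cosh t)$. Since $(1+\cosh t)/\sinh t=\coth\frac t2$, this is $\theta_\lambda$.

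*The quadratic term.* On $I_\alpha\times I_\beta$, the product $f(r)f(s)$ equals $2g^2$ if $\beta-\alpha$ is even and $2g^2-4g^2$ if it is odd. For the constant function $1$,

$$
Q(1)=\int_0^t\frac{(\cosh s-1)\sinh(t-s)}{\sinh t}\,ds=\frac t2-\kappa .
$$

Therefore

$$
Q(f)=g^2t-2g^2\kappa-\frac{4g^2R}{\sinh t},\qquad
R=\sum_{\substack{0\le\alpha<\beta\le\lambda\\ \beta-\alpha\ \mathrm{odd}}}(A_{\alpha+1}-A_\alpha)(B_\beta-B_{\beta+1}).
$$

Because $A_0=B_{\lambda+1}=1$, the terms of $R$ with $\beta=\lambda$ add up to

$$
(B_\lambda-1)\Bigl(\sum_{j=0}^\lambda(-1)^{\lambda-j}A_j-\chi_\lambda\Bigr).
$$

Comparing with the definition of $\xi_\lambda$ gives

$$
\xi_\lambda=-\frac{4g^2}{\sinh t}\bigl(R+\chi_\lambda(B_\lambda-1)\bigr).
$$

Insert this and the identity $(\coth\frac t2)^{(-1)^\lambda}=\kappa+2\chi_\lambda/\sinh t$ into the definition of $E_\lambda$. The terms containing $\chi_\lambda$ cancel, and

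$$
E_\lambda=-2g^2\kappa-\frac{4g^2R}{\sinh t}=Q(f)-g^2t .
$$

### Step 3. Sum the kernels

Every term of $R$ is nonnegative, and $|f|=\sqrt2|g|$. Step 2 and the definition of $L$ therefore give

$$
E_\lambda\le-2g^2\kappa,\qquad |\theta_\lambda|\le\sqrt2\,|g|\,\kappa\,(|x|+|y|). \tag{9}
$$

So the integrand of (2) has norm at most

$$
W=\exp\bigl(-2g^2\kappa+\sqrt2\,|g|\,\kappa\,(|x|+|y|)\bigr),
$$

and the term of index $\lambda$ has norm at most $W(t|\Delta|)^\lambda/\lambda!$. The exponent in (1) equals $-\frac{(x-y)^2}{2\sinh t}-\frac\kappa2(x^2+y^2)$, so $K_0W=\Gamma_t$. This proves the bound $\|K\|\le e^{t|\Delta|}\Gamma_t$.

The function $W$ is bounded when $(x,y)$ is bounded, and $t\,\Gamma_t$ is bounded on $\mathbb R^2\times(0,T]$. The Weierstrass test, applied to the terms with $\lambda\ge1$, gives both convergence statements. Each term is continuous in $(x,y,t)$, and hence so is $K$.

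Finally, all the kernels (8) are dominated by $\Gamma_t\in L^2(\mathbb R^2)$. Take a matrix element of (7) between two $L^2$ functions. By Fubini's theorem, the sum and the $\mu$-integrals may be moved inside the integral over $(x,y)$. Thus $K$ is the kernel of $e^{-tH}$. ∎

## 4. Two complements

**The heat equation.** In [1], the heat kernel is also described as the fundamental solution of $\partial_tK=-HK$. This description follows from the theorem.

For $0<r<t$, the semigroup law gives

$$
K(x,y,t)=\int_{\mathbb R} K(x,z,t-r)\,K(z,y,r)\,dz .
$$

This holds at every $(x,y)$, because the Gaussian bound makes both sides continuous. For fixed $y$, each column $u(t)$ of $K(\cdot,y,t)$ therefore equals $e^{-(t-r)H}u(r)$, with $u(r)\in L^2$. By the spectral theorem, $u$ is $C^1$ with values in $D(H)$, equipped with the graph norm, and $u'=-Hu$.

The space $D(H)=D(N)\otimes\mathbb C^2$ embeds continuously in the bounded continuous functions, so $\partial_tK=-HK$ holds pointwise. For $\phi\in C_c^\infty(\mathbb R;\mathbb C^2)$, we have $e^{-tH}\phi\to\phi$ in $D(H)$ as $t\downarrow0$, and hence uniformly. This is the initial condition $K(x,y,t)\to\delta_x(y)\,\mathbf I_2$.

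**The asymmetric model.** To treat $H+\varepsilon\sigma_x$ with $\varepsilon\in\mathbb R$, add $\varepsilon\sigma_x$ to $H_0$. In Step 1, this multiplies the factor $e^{-\tau_jh_{\nu c_j}}$ by the scalar $\exp\bigl(-\varepsilon\nu(-1)^{\lambda-j}\tau_j\bigr)$. So (2) holds with $\theta_\lambda$ replaced by

$$
\theta_\lambda+\varepsilon\sum_{j=0}^\lambda(-1)^{\lambda-j}\tau_j
=\theta_\lambda+\varepsilon t\Bigl(1-2\sum_{j=1}^\lambda(-1)^{\lambda-j}\mu_j\Bigr),
$$

and the norm bounds gain a factor $e^{t|\varepsilon|}$. This is [2, Theorem 2.1].
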